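\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ad}{ad}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\w}[1]{\wideparen{#1}}

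\title[Weak holonomicity without resolution]{Weakly holonomic $\w{\D}$-modules without alterations or resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Ardakov--Bode--Wadsley on weakly holonomic $\w{\D}$-modules: the Auslander--Gorenstein property together with Bernstein's inequality, the faithful flatness of $\w{\D}$ over $\D$, and the coadmissibility and weak holonomicity of the higher direct images of a connection restricted to a Zariski open subspace. Semistable alterations are replaced by a perturbation of equations, the reduction to polydiscs by a counting argument, and resolution of singularities by a derivation of the ground field.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $K$ of characteristic zero which is complete for a discrete valuation $v$. Write $R$ for its ring of integers, $\pi$ for a uniformiser and $k$ for the residue field, whose characteristic is arbitrary.

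On a smooth rigid analytic $K$-space $X$, Ardakov--Wadsley \cite{DhatOne} constructed a completion $\w{\D}_X$ of the sheaf $\D_X$ of finite order differential operators. Its finitely generated modules are badly behaved, and one works instead with the coadmissible modules of Schneider--Teitelbaum \cite{ST}. Ardakov--Bode--Wadsley \cite{ABW} measure the size of such a module $M$ through its homological grade $j(M)$, putting $d(M)=2\dim X-j(M)$, and call $M$ \emph{weakly holonomic} when $d(M)\leq\dim X$. This paper reproves their Theorems A, B and C in the original generality, without using any result of \cite{ABW}.

\begin{MainThm}\label{thmA}
Suppose that $X$ is a smooth affinoid $K$-space with free tangent sheaf.
\begin{enumerate}[(i)]
\item $\w{\D}(X)$ has a Fr\'echet--Stein presentation $\varprojlim D_n$ by Auslander--Gorenstein rings of self-injective dimension at most $2\dim X$.
\item Every coadmissible $\w{\D}(X)$-module $M\neq0$ satisfies $d(M)\geq \dim X$.
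\end{enumerate}
\end{MainThm}

The difficulty in (i) is that formal models of $X$ can be very singular. In \cite{ABW}, a Gorenstein model is extracted from Hartl's semistable alteration theorem \cite{Hartl}. We observe that $X$ is open and closed in an affinoid with a complete intersection model, whose equations can be written down directly.

Part (ii) is deduced in \cite{ABW} from Bernstein's inequality for completed Weyl algebras \cite{AW13}, by following the grade through the pushforward functor of \cite{DhatTwo} along an embedding into a polydisc. We use neither ingredient. Our argument counts generators of finite length $R$-modules, and is a $\pi$-adic version of Joseph's proof for the Weyl algebra (see \cite[Chapter 9]{Coutinho}).

In mixed characteristic, Bode \cite{BodeAlmost, BodeReg} has since removed the discreteness assumption and shown that the $D_n$ are locally even Auslander regular. His proofs again pass through polydiscs, and use tubular neighbourhoods and bornological modules. We do not recover these refinements. Hilbert polynomials over completed Weyl algebras appear in work of Reichardt \cite{Reichardt}, where Bernstein's inequality is taken from \cite{AW13}.

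\begin{MainThm}\label{thmB}
For every smooth affinoid $K$-space $X$, the ring $\w{\D}(X)$ is faithfully flat over $\D(X)$ on both sides.
\end{MainThm}

Here the gain is modest: the deformations of modules in \cite[\S 3]{ABW} are condensed into one division argument.

\begin{MainThm}\label{thmC}
Suppose that $\M$ is an integrable connection on a smooth rigid analytic $K$-space $X$, and that $j\colon U\to X$ is the inclusion of the complement of a closed analytic subset. Then the $\w{\D}_X$-modules $\mathrm{R}^ij_*(\M|_U)$, $i\geq0$, are coadmissible and weakly holonomic.
\end{MainThm}

The proof in \cite{ABW} computes $b$-functions along a normal crossing divisor and applies a criterion of Bitoun--Bode \cite{BB}. It then reaches the general case through Temkin's desingularisation theorem \cite{Temkin} and a proper mapping theorem for coadmissible modules. The recent work of Bode--Wiersig \cite{BW} on Gauss--Manin connections makes the same reduction.

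We stay on $X$ throughout. Kashiwara's proof \cite{Kashiwara} that roots of $b$-functions are rational uses resolution, but we only need the roots to be \emph{algebraic}, and this follows in a few lines by letting a derivation of the ground field act on $f^s$. The argument is an infinitesimal relative of Brieskorn's use of automorphisms of $\mathbb{C}$ in the monodromy theorem \cite{Brieskorn}. The remaining estimate is essentially that of \cite{BB}, and we include its proof. The method also identifies $\mathrm{R}^ij_*(\M|_U)$ locally with the extension of scalars to $\w{\D}$ of its meromorphic counterpart.

Apart from standard algebra and rigid geometry, we rely on the foundations recalled in section 2 and, for Theorem \ref{thmC}, on the results of Mebkhout--Narv\'aez-Macarro \cite{MNM} about finite order operators stated in \S\ref{MNM}. Both are also inputs to \cite{ABW}.

\subsection*{Structure of the paper}
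Section 2 collects background, and section 3 contains the proof of Theorem \ref{thmB}. The two parts of Theorem \ref{thmA} are proved in sections 4 and 5. Section 6 treats the roots of $b$-functions, and section 7 deduces Theorem \ref{thmC}. The last two sections do not depend on sections 4 and 5.

\subsection*{Convention}
As in \cite{ABW}, rigid spaces are quasi-separated and smooth ones are equidimensional. We put $d=\dim X$. An integrable connection is a $\D_X$-module that is coherent over $\cO_X$.

\subsection*{Notation}
For an $R$-module $N$ we write $N_K=N\otimes_RK$, $N[\pi]$ for the kernel of $\pi$, and $\h{N}$ for the $\pi$-adic completion. We normalise $v(\pi)=1$ and extend $v$ to an algebraic closure $\overline{K}$. Put $\kappa=v(p)$ if $k$ has characteristic $p>0$, and $\kappa=0$ otherwise. Then $v(q!)\leq\kappa q$ and $v(q)\leq\kappa\log_2q$ for all integers $q\geq1$.

\section{Background on $\w{\D}$-modules}
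\subsection{Completed rings of differential operators}\label{rings}
Let $X=\Sp A$ be a smooth affinoid and $D=\D(X)$. Choose an affine formal model $\A\subset A$ and a finitely generated $\A$-submodule $\cL$ spanning $\T(X)$. Let $U_n\subset D$ be the subring generated by $\A$ and $\pi^n\cL$. \emph{The index $n$ is always taken sufficiently large}, so that in particular $\pi^n\cL$ preserves $\A$ and is closed under brackets. The rings $U_n$ and $D=(U_n)_K$ are Noetherian. With $D_n=(\h{U_n})_K$, the algebra
\[
\w{D}=\w{\D}(X)=\varprojlim D_n
\]
is independent of the choices, and this is a two-sided Fr\'echet--Stein presentation (\cite[\S6]{DhatOne}, \cite[Theorem 3.5]{Bode}). Since $\pi$ is central, $\h{U_n}$ is flat over $U_n$ on both sides, and $\h{U_n}\otimes_{U_n}N=\h{N}$ for finitely generated $N$ \cite[3.2.3]{Berthelot}.

When $\T(X)$ has a basis $\partial_1,\dots,\partial_d$ we take $\cL=\bigoplus\A\partial_i$. The Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rinehart} then gives
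\[
U_n=\bigoplus_{\alpha\in\mathbb{N}^d}\A\,(\pi^n\partial)^\alpha,\qquad \gr D=A[\xi_1,\dots,\xi_d].
\]
For large $n$ the generators of $U_n$ commute modulo $\pi^2U_n$. Hence $\h{U_n}/\pi^2\h{U_n}$ is commutative, and $\h{U_n}/\pi\h{U_n}$ is a polynomial ring in $d$ variables over $\A/\pi\A$.

We say that $X$ \emph{has coordinates} if $\Omega^1(X)$ has a basis $\mathrm{d}x_1,\dots,\mathrm{d}x_d$ with $x_i\in A$. In that case the $\partial_i$ denote the dual basis; they commute with each other. Affinoids with coordinates cover every smooth space admissibly.

\subsection{Coadmissible modules and their grade}\label{coad}
The \emph{grade} of a module $M$ over a ring $S$ is $j(M)=\inf\{i:\Ext^i_S(M,S)\neq0\}$. A two-sided Noetherian ring $S$ is \emph{Auslander--Gorenstein} if it has finite self-injective dimension on both sides and, for every finitely generated left or right module $M$, all submodules of $\Ext^i_S(M,S)$ have grade at least $i$.

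A $\w{D}$-module $M$ is \emph{coadmissible} if each $M_n=D_n\otimes_{\w{D}}M$ is finitely generated over $D_n$ and $M=\varprojlim M_n$. By \cite[\S3]{ST}, the $D_n$ are flat over $\w{D}$, finitely presented modules are coadmissible, and so are kernels and cokernels of maps of coadmissible modules. By \cite[Lemma 8.4]{ST}, if $M$ is coadmissible then so is the right module $\Ext^i_{\w{D}}(M,\w{D})$, and
\begin{equation}\label{extbase}
\Ext^i_{\w{D}}(M,\w{D})\otimes_{\w{D}}D_n\cong\Ext^i_{D_n}(M_n,D_n).
\end{equation}

\subsection{Localisation}\label{loc}
Let $\T(X)$ be free and let $Y\subseteq X$ be an affinoid subdomain. Using the same basis of vector fields on $Y$, we obtain rings $D_n(Y)$ and maps $D_n\to D_n(Y)$ for large $n$. For coadmissible $M$, the rule
\[
(\Loc M)(Y)=\varprojlim D_n(Y)\otimes_{D_n}M_n
\]
defines a sheaf, and presents its sections over $Y$ as a coadmissible $\w{\D}(Y)$-module \cite[\S\S7.3, 8.2]{DhatOne}. If $M$ is finitely presented, these sections are $\w{\D}(Y)\otimes_{\w{D}}M$. A $\w{\D}$-module on a smooth space is \emph{coadmissible} if it is locally of the form $\Loc M$.

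For a finite affinoid covering $(Y_i)$ of $X$, the map $D_n\to\bigoplus_iD_n(Y_i)$ is faithfully flat on both sides when $n$ is large \cite[Theorem 4.9, Proposition 7.6]{DhatOne}. Flat base change for $\Ext$ and \eqref{extbase} therefore give
\begin{equation}\label{local}
j(M)=\min_i\, j\big((\Loc M)(Y_i)\big).
\end{equation}
In particular, the choice of covering in the following definition is immaterial.

\begin{defn}
A coadmissible $\w{\D}$-module $\M$ on a smooth space of dimension $d$ is \emph{weakly holonomic} if $j(\M(Y))\geq d$ for all members $Y$ of an admissible covering by affinoids with free tangent sheaf.
\end{defn}

\section{Faithful flatness}
\subsection{Flatness}\label{flat}
The following is \cite[Lemma 4.14]{Bode}.
\begin{lem}
For any smooth affinoid $X$, the ring $\w{D}$ is flat over $D$ on both sides.
\end{lem}
\begin{proof}
A left ideal $I\subseteq D$ is finitely presented, so the kernel of $\w{D}\otimes_DI\to\w{D}$ is coadmissible. Each $D_n$ is flat over both $D$ and $\w{D}$, so this kernel is killed by $D_n\otimes_{\w{D}}-$ for all $n$. It is therefore zero. Right ideals are treated in the same way.
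\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By symmetry it suffices to show that $\w{D}I\neq\w{D}$ for every proper left ideal $I\subset D$. Take a finite covering by affinoids $Y_i$ with free tangent sheaf. As $\D(Y_i)=\cO(Y_i)\otimes_AD$ and $\bigoplus\cO(Y_i)$ is faithfully flat over $A$, some $\D(Y_i)I$ is proper. So we may assume that $\T(X)$ is free.

The homogeneous ideal $\mathfrak{a}=\gr I\cap\A[\xi]$ of the Noetherian ring $\A[\xi]$ is generated by the principal symbols of some $P_1,\dots,P_r\in I$, of orders $m_1,\dots,m_r$. These symbols have coefficients in $\A$, so we can fix $n$ with $\pi^{nm_i}P_i\in U_n$ for all $i$.

Suppose that $1\in D_nI$. As $D$ is dense in $D_n$, there is some $P\in I\cap(1+\pi U_n)$. Choose it of least order $m$. Then $m>0$, because $1+\pi\A$ consists of units. The principal symbol of $P$ thus lies in $\pi^{1+nm}\mathfrak{a}$. Hence it is also the symbol of $\pi^{1+nm}\sum Q_iP_i$ for suitable $Q_i\in\sum_{|\alpha|=m-m_i}\A\partial^\alpha$. Now
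\[
P-\pi\sum_i\big(\pi^{n(m-m_i)}Q_i\big)\big(\pi^{nm_i}P_i\big)
\]
lies in $I\cap(1+\pi U_n)$ and has order less than $m$, a contradiction. So $1\notin D_nI$, and a fortiori $1\notin\w{D}I$. \qed

\section{Complete intersections and the Auslander--Gorenstein property}
\subsection{A complete intersection model}\label{ci}
The next proof borrows two familiar devices: adding variables to make a conormal module free (compare \cite{Elkik}), and producing an idempotent from generators of $I/I^2$ (compare \cite{MK}).

\begin{prop}
Let $X=\Sp A$ be smooth with free tangent sheaf, and let $\A\subset A$ be an affine formal model. There is a surjection $\B\to\A$ of flat, topologically finitely generated $R$-algebras such that
\begin{enumerate}[(i)]
\item $\B/\pi\B$ is a complete intersection over $k$ of pure dimension $d$;
\item $\B_K\to A$ is the projection onto a direct factor, $\B_K=A\times A'$.
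\end{enumerate}
\end{prop}
\begin{proof}
Write $\A=P/J$ with $P=R\langle z_1,\dots,z_N\rangle$, and put $I=J_K$. By smoothness, the conormal sequence
\[
0\to I/I^2\to A^N\to\Omega^1(X)\to0
\]
is split exact, so $I/I^2\oplus A^d$ is free. Adjoining $d$ variables which map to zero in $\A$ replaces $I/I^2$ by $I/I^2\oplus A^d$. We may thus assume that $I/I^2$ is free, of rank $c=N-d$. Let $g_1,\dots,g_c\in J$ represent a basis.

The ring $\A/\pi\A$ has dimension $d$, as one sees by lifting a Noether normalisation. So the image of $J$ in $k[z]$ has height $c$, and contains a regular sequence $\bar h_1,\dots,\bar h_c$. Lift it to $h_1,\dots,h_c\in J$, and set
\[
G_i=h_i^2+\pi g_i\in J,\qquad \B=P/(G_1,\dots,G_c).
\]
Modulo $\pi$, the $G_i$ become the regular sequence $\bar h_1^2,\dots,\bar h_c^2$. This gives (i), and shows that $\pi,G_1,\dots,G_c$ is a regular sequence in $P$. Every maximal ideal of $P$ contains $\pi$, and regular sequences in Noetherian local rings may be permuted. Hence $\pi$ is a non-zero-divisor on $\B$, so $\B$ is flat.

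Modulo $I^2$, the $G_i$ become the basis $\pi g_1,\dots,\pi g_c$. The kernel $I\B_K$ of $\B_K\to A$ therefore equals its own square. Being finitely generated, it is generated by an idempotent, which gives (ii).
\end{proof}

\subsection{Deformations of Gorenstein rings}\label{gor}
Let $W$ be a flat, $\pi$-adically complete $R$-algebra such that $S=W/\pi W$ is a commutative $k$-algebra of finite type. Then $W$ is two-sided Noetherian and $\pi$ lies in its Jacobson radical. For a finitely generated left or right $W$-module $N$, let $\delta(N)$ be the Krull dimension of the $S$-module $N/\pi N$, with $\delta(0)=-\infty$.

\begin{lem}
If $N'$ is a subquotient of $N$, then $\delta(N')\leq\delta(N)$.
\end{lem}
\begin{proof}
This is clear for quotients, so let $N'\subseteq N$. The $\pi$-power torsion of $N/N'$ is killed by some $\pi^t$, whence $N'\cap\pi^{t+1}N\subseteq\pi N'$. So if $a\in S$ kills $N/\pi N$, then $a^{t+1}$ kills $N'/\pi N'$.
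\end{proof}

Statements of the following kind are well known for filtered rings; see \cite{Bjork}. In our case one exact sequence suffices.

\begin{prop}
Assume that $S$ is Gorenstein of pure dimension $m$. Then $W_K$ is Auslander--Gorenstein of self-injective dimension at most $m$, and
\[
j(N_K)=m-\delta(N)
\]
for every finitely generated, $\pi$-torsionfree left or right $W$-module $N\neq0$.
\end{prop}
\begin{proof}
Put $g=m-\delta(N)$, $E^i=\Ext^i_W(N,W)$ and $\bar E^i=\Ext^i_S(N/\pi N,S)$. The $E^i$ are finitely generated, and $E^i_K=\Ext^i_{W_K}(N_K,W_K)$. Since $S$ is Gorenstein of pure dimension $m$, we have
\[
\dim\bar E^i\leq m-i\ \text{ for all }i,\qquad \bar E^i=0\ \text{ for }i<g,\qquad\dim\bar E^g=m-g,
\]
by \cite[Corollary 3.5.11]{BH} applied to the local rings of $S$. A free resolution of $N$ reduces modulo $\pi$ to one of $N/\pi N$, so $\bar E^i=\Ext^i_W(N,S)$. Multiplication by $\pi$ on $W$ thus yields exact sequences
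\[
0\to E^i/\pi E^i\to\bar E^i\to E^{i+1}[\pi]\to0 .
\]
It follows that $\delta(E^i)\leq m-i$ and, by Nakayama's lemma, that $E^i=0$ unless $g\leq i\leq m$. Every finitely generated $W_K$-module has the form $N_K$, so this bounds the self-injective dimension.

As $\bar E^{g-1}=0$, the module $E^g$ is $\pi$-torsionfree. If it were zero, then $\bar E^g\cong E^{g+1}[\pi]$ would have dimension at most $\delta(E^{g+1})\leq m-g-1$ by the Lemma, which is false. Hence $E^g_K\neq0$ and $j(N_K)=g$.

Finally, a non-zero submodule of $E^i_K$ has the form $N'_K$ for a $\pi$-torsionfree subquotient $N'$ of $E^i$. Its grade is $m-\delta(N')\geq m-\delta(E^i)\geq i$.
\end{proof}

\subsection{Application to differential operators}\label{AG}
\begin{thm}
Let $X$ be a smooth affinoid with free tangent sheaf, and keep the notation of \S\ref{rings}. For all large $n$, the ring $D_n$ is Auslander--Gorenstein of self-injective dimension at most $2d$, and $j(N_K)=2d-\delta(N)$ for every finitely generated, $\pi$-torsionfree $\h{U_n}$-module $N\neq0$.
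\end{thm}
\begin{proof}
Take $\B$ and $A'$ from Proposition \ref{ci}. Regard $(A')^d$, with standard basis $(\epsilon_i)$, as a Lie--Rinehart algebra over $A'$ with zero bracket and zero anchor. The product $\T(X)\times(A')^d$ is a Lie--Rinehart algebra over $\B_K=A\times A'$, free on the elements $\partial_i'=(\partial_i,\epsilon_i)$. For large $n$, the $\pi^n\partial'_i$ span a Lie--Rinehart algebra over $\B$ whose bracket and anchor vanish modulo $\pi$. Let $W$ be the $\pi$-adic completion of its enveloping algebra.

By the Poincar\'e--Birkhoff--Witt theorem, $W$ consists of the series $\sum b_\alpha(\pi^n\partial')^\alpha$ with $b_\alpha\to0$ in $\B$. So $W$ is flat and surjects onto $\h{U_n}$, and
\[
W/\pi W\cong(\B/\pi\B)[\xi_1,\dots,\xi_d],\qquad W_K\cong D_n\times A'\langle\xi_1,\dots,\xi_d\rangle .
\]
The first of these rings is a complete intersection, hence Gorenstein, of pure dimension $2d$. Thus Proposition \ref{gor} applies to $W$. Its conclusions pass to the direct factor $D_n$, because $\Ext^i_{D_n}(M,D_n)=\Ext^i_{W_K}(M,W_K)$ for every $D_n$-module $M$.
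\end{proof}
Discarding finitely many $n$, we obtain Theorem \ref{thmA}.(i).

\section{Bernstein's inequality}
In \S\S\ref{AR}--\ref{count}, $W$ is a flat, $\pi$-adically complete $R$-algebra such that $W/\pi^2W$ is commutative and $W/\pi W$ is of finite type over $k$. We fix a finitely generated, $\pi$-torsionfree $W$-module $N\neq0$.

\subsection{Quotients of finite length}\label{AR}
Let $\fm\subset W$ be the preimage of a maximal ideal in the support of $N/\pi N$, so that $N\neq\fm N$. Put $V_t=N/\fm^tN$.

\begin{lem}
\leavevmode
\begin{enumerate}[(i)]
\item $V_t$ is a direct sum of $r_t$ cyclic $R$-modules, where $r_t=O(t^{\delta(N)})$.
\item There is an integer $c\geq1$ such that $\pi^eV_{ce+1}\neq0$ for all $e\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The Hilbert--Samuel theorem for $N/\pi N$ gives $r_t:=\dim_kV_t/\pi V_t=O(t^{\delta(N)})$. As $\pi^tV_t=0$, the $R$-module $V_t$ is minimally generated by $r_t$ elements.

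(ii) We first check that the Rees ring $\bigoplus_t\fm^t\tau^t\subseteq W[\tau]$ is Noetherian. Write $\fm=\pi W+\sum_{i=1}^ra_iW$. The Rees ring is generated by the Noetherian ring $W[\pi\tau]$ and the elements $a_i\tau$. Since $[W,W]\subseteq\pi^2W$, the commutators of $a_i\tau$ with $a_l\tau$ and with elements of $W[\pi\tau]$ all lie in $W[\pi\tau]$. Filtering by degree in the $a_i\tau$, we get an associated graded ring which is a quotient of a polynomial ring over $W[\pi\tau]$. This proves the claim.

Consequently the submodule $\bigoplus_t(\pi N\cap\fm^tN)\tau^t$ of $\bigoplus_t\fm^tN\tau^t$ is generated in degrees at most $c$, for some $c\geq1$. So $\pi N\cap\fm^{t+c}N\subseteq\pi\fm^tN$ for all $t\geq0$. Since $N$ is $\pi$-torsionfree, $\pi x\in\fm^{t+c}N$ implies $x\in\fm^tN$. Hence $\pi^eN\subseteq\fm^{ce+1}N$ would force $N=\fm N$.
\end{proof}

\subsection{Counting generators}\label{count}
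\begin{prop}
Suppose that $x_1,\dots,x_d,y_1,\dots,y_d\in W$ and $n\geq0$ satisfy
\[
[x_i,x_l]=[y_i,y_l]=0,\qquad[y_i,x_l]=\pi^n\delta_{il}.
\]
Then $\delta(N)\geq d$.
\end{prop}
\begin{proof}
Fix $q\geq1$, and put $e=(n+\kappa)q$ and $t=ce+1$, with $c$ as in Lemma \ref{AR}. Let $F$ be the free $R$-module on the pairs $(\alpha,\beta)\in\mathbb{N}^{d}\times\mathbb{N}^d$ with $|\alpha|+|\beta|\leq q$. Consider
\[
\rho\colon F\to\End_R(V_t),\qquad(a_{\alpha\beta})\mapsto\sum a_{\alpha\beta}x^\alpha y^\beta .
\]
We claim that $\ker\rho\subseteq\pi F$. If not, some $P=\sum a_{\alpha\beta}x^\alpha y^\beta$ with a unit coefficient kills $V_t$. Among the unit coefficients choose $a_{\mu\nu}$ with $|\mu|+|\nu|$ maximal. The commutation relations give
\[
\ad(y)^\mu\ad(x)^\nu(P)=\pm\,\pi^{n(|\mu|+|\nu|)}\mu!\,\nu!\sum_{\alpha\geq\mu,\ \beta\geq\nu}\binom{\alpha}{\mu}\binom{\beta}{\nu}a_{\alpha\beta}\,x^{\alpha-\mu}y^{\beta-\nu}.
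\]
The left hand side kills $V_t$, as annihilators are two-sided ideals. By maximality, the sum on the right lies in $a_{\mu\nu}+\pi W$, so it is a unit of $W$. The scalar in front has valuation at most $e$. Thus $\pi^eV_t=0$, contrary to Lemma \ref{AR}.(ii).

By the claim, the image of $\rho$ needs $\binom{q+2d}{2d}$ generators over $R$. On the other hand, $\End_R(V_t)$ is a direct sum of $r_t^2$ cyclic modules over the principal ideal domain $R$, so each of its submodules is generated by $r_t^2$ elements. As $t$ is linear in $q$, Lemma \ref{AR}.(i) gives
\[
\binom{q+2d}{2d}\leq r_t^2=O\big(q^{2\delta(N)}\big).
\]
Letting $q\to\infty$, we find $d\leq\delta(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.(ii)}
We have to show that $j(M)\leq d$. Cover $X$ by finitely many affinoids with coordinates. The sheaf $\Loc M$ has a non-zero section on one of them, so by \eqref{local} we may assume that $X$ has coordinates $x_1,\dots,x_d$. After rescaling, $x_i\in\A$.

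For large $n$ we have $M_n\neq0$. Let $N$ be the $\h{U_n}$-submodule spanned by a finite generating set of $M_n$. Proposition \ref{count}, with $W=\h{U_n}$ and $y_i=\pi^n\partial_i$, gives $\delta(N)\geq d$. So $j(M_n)\leq d$ by Theorem \ref{AG}, and $j(M)\leq j(M_n)$ by \eqref{extbase}. \qed

\section{The roots of $b$-functions}
\subsection{The functional equation}\label{MNM}
Let $X=\Sp A$ be a connected smooth affinoid with coordinates, let $0\neq f\in A$, and let $E$ be a $D$-module which is finitely generated over $A$. Put $E_f=E[f^{-1}]$. The ring $D[s]$ acts on $E_f[s]f^s$ by
\[
\partial_i(gf^s)=\big(\partial_ig+s\,\partial_i(f)f^{-1}g\big)f^s .
\]
The submodules $N_l=D[s]\cdot Ef^{s+l}$, for $l\in\mathbb{Z}$, form a decreasing chain. A finitely generated $D$-module has \emph{minimal dimension} if its grade is at least $d$.

\begin{thm}[{\cite[\S1.2, Th\'eor\`emes 3.1.1 and 3.2.1]{MNM}}]
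\leavevmode
\begin{enumerate}[(i)]
\item For each $e\in E$ there is a non-zero $b\in K[s]$ with $b(s)ef^s\in D[s]\cdot ef^{s+1}$.
\item The $D$-module $E_f$ is finitely generated of minimal dimension.
\item Minimal dimension is inherited by subquotients and finite direct sums.
\end{enumerate}
\end{thm}

Applying (i) to generators of $E$, we find a non-zero $b\in K[s]$ with $b(s)N_0\subseteq N_1$. The substitution $s\mapsto s+1$ is a $D$-linear automorphism of $E_f[s]f^s$ carrying $N_l$ onto $N_{l+1}$. So any such $b$ satisfies
\begin{equation}\label{shift}
b(s+l)N_l\subseteq N_{l+1}\quad\text{for all }l\in\mathbb{Z}.
\end{equation}

\subsection{Derivations of the ground field}\label{alg}
Let $\mathsf{O}=\overline{K}[[t_1,\dots,t_d]]$ and $\mathsf{D}=\mathsf{O}[\partial_1,\dots,\partial_d]$, where $\partial_i=\partial/\partial t_i$. The advantage of this ring is that every derivation of $\overline{K}$ acts on it, whether continuous or not. For $0\neq f\in\mathsf{O}$ put $\mathsf{N}_l=\mathsf{D}[s]f^{s+l}\subseteq\mathsf{O}_f[s]f^s$. The argument for \eqref{shift} applies to these modules as well.

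\begin{prop}
Suppose that the annihilator of $\mathsf{N}_0/\mathsf{N}_1$ in $\overline{K}[s]$ is generated by $b\neq0$. Then every root of $b$ is algebraic over $\mathbb{Q}$.
\end{prop}
\begin{proof}
Suppose that $\lambda$ is a transcendental root. Since the characteristic is zero, $\mathrm{d}/\mathrm{d}\lambda$ extends from $\mathbb{Q}(\lambda)$ to a derivation $\theta$ of $\overline{K}$. Let $\theta$ act on $\mathsf{O}[s]$ through the coefficients, killing $s$ and the $t_i$, and on $\mathsf{O}_f[s]f^s$ by
\[
\theta(gf^s)=\big(\theta(g)+s\,\theta(f)f^{-1}g\big)f^s .
\]
This operator commutes with the $\partial_i$ and satisfies $[\theta,a]=\theta(a)$ for $a\in\mathsf{O}[s]$. It sends $f^{s+l}$ to $(s+l)\theta(f)f^{s+l-1}$. Hence $\theta(\mathsf{N}_l)\subseteq\mathsf{N}_{l-1}$.

Put $u=s-\lambda$ and localise all modules at the prime ideal $(u)$ of $\overline{K}[s]$. The operator $\theta$ extends by the quotient rule, and the localisations $\mathsf{N}'_l$ still satisfy $\theta(\mathsf{N}'_l)\subseteq\mathsf{N}'_{l-1}$. By \eqref{shift}, each $\mathsf{N}'_l/\mathsf{N}'_{l+1}$ is killed by a power of $u$, and is zero unless $b(\lambda+l)=0$. The chain $(\mathsf{N}_l')$ therefore takes a constant value $\mathsf{N}^-$ for $l\ll0$ and a constant value $\mathsf{N}^+$ for $l\gg0$. Both are stable under $\theta$.

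Thus $\theta$ acts on $Q=\mathsf{N}^-/\mathsf{N}^+$. This module is killed by a power of $u$. It is non-zero, because $b(\lambda)=0$ implies that its subquotient $\mathsf{N}'_0/\mathsf{N}'_1$ is non-zero. Let $e\geq1$ be least with $u^eQ=0$. As $\theta(u)=-1$, we have
\[
0=[\theta,u^e]=-e\,u^{e-1}
\]
on $Q$. This contradicts the choice of $e$.
\end{proof}

\begin{cor}
In the situation of \S\ref{MNM}, there is a non-zero $b\in\mathbb{Z}[s]$ such that $b(s)N_0\subseteq N_1$.
\end{cor}
\begin{proof}
Let $0\neq b_0\in K[s]$ kill $N_0/N_1$. Choose $0\neq b\in\mathbb{Z}[s]$ which vanishes, to at least the same order as $b_0$, at each root of $b_0$ that is algebraic over $\mathbb{Q}$.

Let $\fn$ be a maximal ideal of $A$. The completion of $A_\fn$ is $(A/\fn)[[t_1,\dots,t_d]]$, with $t_i=x_i-x_i(\fn)$ and $\partial_i=\partial/\partial t_i$. A $K$-embedding $A/\fn\to\overline{K}$ therefore gives a faithfully flat map $A_\fn\to\mathsf{O}$ commuting with the $\partial_i$. The connection $\mathsf{O}\otimes_AE$ has a basis of horizontal sections \cite[Proposition 8.9]{Katz}, say of size $r$. By flatness,
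\[
\mathsf{O}\otimes_A(N_0/N_1)\cong(\mathsf{N}_0/\mathsf{N}_1)^{r}.
\]
If $r>0$, the annihilator of $\mathsf{N}_0/\mathsf{N}_1$ is generated by a divisor of $b_0$, and by the Proposition this generator divides $b$. So in any case $b$ kills $\mathsf{O}\otimes_A(N_0/N_1)$, and hence $(N_0/N_1)_\fn$. As $\fn$ was arbitrary, $b$ kills $N_0/N_1$.
\end{proof}

\subsection{Values of integer polynomials}\label{liouville}
We need a form of the classical fact that algebraic numbers are not $p$-adic Liouville numbers (see \cite{Clark}).

\begin{lem}
If $g\in\mathbb{Z}[s]$ vanishes at no positive integer, then there is an integer $C\geq0$ with $v\big(g(1)\cdots g(q)\big)\leq Cq$ for all $q\geq1$.
\end{lem}
\begin{proof}
Factorising $g$ over $\overline{K}$, it suffices to bound $\sum_{l=1}^qv(l-\lambda)$ from above linearly in $q$ for each root $\lambda$. The valuations of all linear factors of $g$ are bounded below on $\mathbb{Z}$, and $v(g(l))\leq\kappa\log_2|g(l)|$. So there is a constant $C'$ with $v(l-\lambda)\leq C'l$ for all $l\geq1$.

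Choose $l'\in\{1,\dots,q\}$ maximising $v(l'-\lambda)$. For every other $l$ in this range, the ultrametric inequality gives $v(l-\lambda)\leq v(l-l')$. Hence
\[
\sum_{l=1}^qv(l-\lambda)\leq C'q+v\big((l'-1)!\,(q-l')!\big)\leq(C'+\kappa)q.\qedhere
\]
\end{proof}

\section{Zariski open embeddings}
\subsection{The complement of a hypersurface}\label{hyper}
An integrable connection is a $\w{\D}$-module: on affinoids, the action of $\D$ extends by continuity. For a function $f$ on $X$, write $X_f$ for its non-vanishing locus. The next result can be deduced from Corollary \ref{alg} by the method of \cite[Theorem 1.2]{BB}. We present that argument as a comparison of two families of lattices.

\begin{prop}
Let $X=\Sp A$ be a smooth affinoid with coordinates, $\M$ an integrable connection on $X$, $E=\M(X)$ and $f\in A$. Then the natural map
\[
\w{D}\otimes_DE_f\to\M(X_f)
\]
is an isomorphism.
\end{prop}
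\begin{proof}
We may assume that $X$ is connected and $f\neq0$. After multiplying $f$ by a power of $\pi$, both $f$ and the $\partial_i(f)$ lie in $\A$. Let $e_1,\dots,e_r$ generate $E$ over $A$, and put $E^\circ=\sum\A e_i$. Take $b\in\mathbb{Z}[s]$ from Corollary \ref{alg}, and write $b(s)e_if^s=\sum_{i'}P_{ii'}(s)e_{i'}f^{s+1}$ with $P_{ii'}\in D[s]$. Specialising $s$ to $-l$ gives
\begin{equation}\label{funeq}
b(-l)f^{-l}e_i=\sum_{i'}P_{ii'}(-l)f^{-l+1}e_{i'}\quad\text{in }E_f,\text{ for all }l\in\mathbb{Z}.
\end{equation}
Fix $l_0\geq0$ with $b(-l)\neq0$ for $l>l_0$. By \eqref{funeq}, $f^{-l_0}E$ generates $E_f$ over $D$. So each of the $R$-modules
\[
\Gamma_n=U_n\cdot f^{-l_0}E^\circ,\qquad\Lambda_n=\sum_{q\geq0}(\pi^n/f)^qE^\circ
\]
spans $E_f$ over $K$. Both families decrease with $n$.

The module $\Gamma_n$ is finitely generated over $U_n$, so $(\h{\Gamma_n})_K=D_n\otimes_DE_f$. Likewise $\Lambda_n$ is finitely generated over $\A[\pi^n/f]$, so $(\h{\Lambda_n})_K=A\langle\pi^n/f\rangle\otimes_AE$. Now $\w{D}\otimes_DE_f$ is finitely presented, hence coadmissible, and the affinoids $\Sp A\langle\pi^n/f\rangle$ cover $X_f$ admissibly. Therefore
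\[
\w{D}\otimes_DE_f=\varprojlim(\h{\Gamma_n})_K,\qquad\M(X_f)=\varprojlim(\h{\Lambda_n})_K.
\]

For large $n$ the operators $\pi^n\partial_i$ preserve $E^\circ$. The identity
\[
\pi^n\partial_i\big((\pi^n/f)^q\big)=-q\,\partial_i(f)\,(\pi^n/f)^{q+1}
\]
then shows that $\Lambda_n$ is a $U_n$-module, so $\Gamma_n\subseteq\pi^{-nl_0}\Lambda_n$. The identity of $E_f$ thus extends to $D_n$-linear maps $(\h{\Gamma_n})_K\to(\h{\Lambda_n})_K$, whose limit is the map in the statement. To construct its inverse in the same way, it suffices to show that each $\Gamma_n$ contains some $\Lambda_m$.

Given $n$, choose $a\geq0$ with $\pi^aP_{ii'}\in U_n[s]$ for all $i,i'$. By \eqref{funeq} we have $\pi^ab(-l)f^{-l}E^\circ\subseteq U_n\cdot f^{-l+1}E^\circ$, and induction on $q$ gives
\[
\pi^{aq}\,b(-l_0-1)\cdots b(-l_0-q)\,f^{-l_0-q}E^\circ\subseteq\Gamma_n .
\]
Apply Lemma \ref{liouville} to $g(s)=b(-l_0-s)$, and note that $f^{-q}E^\circ\subseteq f^{-l_0-q}E^\circ$. We obtain $\pi^{(a+C)q}f^{-q}E^\circ\subseteq\Gamma_n$ for all $q\geq0$, that is, $\Lambda_{a+C}\subseteq\Gamma_n$.
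\end{proof}

\subsection{The general case}\label{general}
Theorem \ref{thmC} is local on $X$. We may therefore assume that $X=\Sp A$ has coordinates and that $U=X_{f_1}\cup\dots\cup X_{f_r}$ with $f_i\in A$. Put $E=\M(X)$, and consider the \v{C}ech complex of $D$-modules
\[
C^\bullet\colon\quad\bigoplus_aE_{f_a}\to\bigoplus_{a<a'}E_{f_af_{a'}}\to\dots\to E_{f_1\cdots f_r},
\]
starting in degree zero. The following statement completes the proof of Theorem \ref{thmC}.

\begin{thm}
For each $i\geq0$, the $\w{D}$-module $M^i=\w{D}\otimes_D\mathrm{H}^i(C^\bullet)$ is finitely presented of grade at least $d$, and $\mathrm{R}^ij_*(\M|_U)\cong\Loc M^i$.
\end{thm}
\begin{proof}
By Theorem \ref{MNM}.(ii) and (iii), applied on each connected component, $\mathrm{H}^i(C^\bullet)$ is a finitely generated $D$-module of minimal dimension. So $M^i$ is finitely presented, and Lemma \ref{flat} gives
\[
\Ext^l_{\w{D}}(M^i,\w{D})\cong\Ext^l_D(\mathrm{H}^i(C^\bullet),D)\otimes_D\w{D}=0\quad\text{for }l<d .
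\]

Let $Y\subseteq X$ be an affinoid subdomain, and let $g$ be a product of some of the $f_a$. The space $Y_g$ is quasi-Stein, being exhausted by the affinoids $\{|g|\geq|\pi|^n\}$. Coherent sheaves on it therefore have no higher cohomology, by Kiehl's Theorem B \cite[Satz 2.4]{Kiehl}. Hence $\mathrm{H}^i(Y\cap U,\M)$ is computed by the \v{C}ech complex of the admissible covering $(Y_{f_a})$.

Since $\M(Y)_g=\cO(Y)\otimes_AE_g=\D(Y)\otimes_DE_g$, Proposition \ref{hyper} for $Y$ identifies this \v{C}ech complex with $\w{\D}(Y)\otimes_DC^\bullet$. The ring $\w{\D}(Y)$ is flat over $\D(Y)$ by Lemma \ref{flat}, and $\D(Y)=\cO(Y)\otimes_AD$ is flat over $D$. Thus
\[
\mathrm{H}^i(Y\cap U,\M)\cong\w{\D}(Y)\otimes_D\mathrm{H}^i(C^\bullet)=(\Loc M^i)(Y)
\]
as $\w{\D}(Y)$-modules, compatibly with restriction in $Y$. Sheafifying gives the result.
\end{proof}

\end{document}
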